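# When Does Reputation Select Cooperation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two equally patient players repeat, for a long but finite time, a game with a unique Nash equilibrium payoff. Each is committed with small probability to one of many strategies. If these include a suitable reciprocator that can be told apart from the rest, then every sequential equilibrium gives approximately the payoffs of Nash's bargaining solution with variable threats, provided this solution improves on the stage-game equilibrium for both players. No contracts are needed, only realized actions are observed, and the other commitment types may be arbitrary pure strategies. In the prisoner's dilemma, a recognizable tit-for-tat type forces cooperation in every equilibrium, even when it is much rarer than the other types.

**Keywords:** Reputation, Finitely Repeated Games, Cooperation, Nash Bargaining

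**JEL Classification:** C72, C73, C78, D82

## 1. Introduction

Reputation can explain cooperation. It can also explain almost anything else. Kreps, Milgrom, Roberts and Wilson (1982) showed that a small chance of meeting tit-for-tat produces cooperation in the finitely repeated prisoner's dilemma. Fudenberg and Maskin (1986) showed that a small chance of meeting other types produces any feasible, individually rational payoff. One might conclude with Iago that "reputation is an idle and most false imposition." This paper asks whether a definite prediction emerges when all of these types are present together.

We study a long, finitely repeated game between two players. Each is probably a *normal* type who maximizes payoffs, but may be one of many *commitment* types. Among the latter is a *reciprocator*, who demands a particular outcome, punishes departures from it, and then forgives. We require that the reciprocator be distinguishable from the other commitment types by its opening behavior. Normal players remain free to imitate it.

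We proceed in two steps. First, we show that a player can safely concede to a reciprocator. Once she has revealed that she is normal, her opponent's reputation is all that separates the pair from the stage-game equilibrium, and so he keeps it almost to the end. The threat of backward induction does the work of a contract.

Second, we show that she has little to gain by holding out. If the reciprocator has probability $\mu$ and the opponent is committed with probability $\varepsilon$, a normal player secures the reciprocator's demand up to an error of order $\varepsilon\mu^{-\rho}$. The exponent $\rho$ depends on the demand and the punishment, but not on what the other types do.

Applying this bound to both players pins down payoffs. When commitment is about equally likely on the two sides, all equilibrium payoffs approach Nash's (1953) bargaining solution with variable threats. Otherwise they approach a weighted version of it. In the prisoner's dilemma we identify the exact exponent governing how rare tit-for-tat can be while still forcing cooperation.

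The model and its antecedents are described in Section 2. Section 3 derives the payoff bound, Section 4 uses it to select among equilibria, and Section 5 discusses the scope of the results. The Appendix contains the proofs.

## 2. The Model

### 2.1 The Game

Players 1 (he) and 2 (she) have finite action sets $A_1$ and $A_2$, each with at least two elements. Stage payoffs $u_1$ and $u_2$ are normalized to lie in $[0,1]$, and $F$ is the convex hull of the stage payoff vectors. We maintain throughout:

**Assumption 1.** *Every Nash equilibrium of the stage game, pure or mixed, yields the same payoff vector $e$.*

In period 0 the players simultaneously send costless public messages from finite sets. These sets may be singletons, so that communication is allowed but not required. The stage game is then played in periods $1,\dots,T$. Realized actions are observed, mixtures are not, and payoffs are averaged over the $T$ periods.

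A history $h$ at *date* $t$ lists the messages and the first $t$ action profiles. We write $n(h)=T-t$ for the number of periods left.

### 2.2 Commitment Types

A *perturbation* gives each player a finite set of commitment types, with positive prior probabilities summing to less than one. A commitment type is a behavior strategy, covering both message and actions, and may depend on $T$. With the remaining probability the player is normal. Types are drawn independently and privately.

A commitment type *survives* at $h$ if it gives positive probability to each of the player's own moves in $h$. A player is *exposed* at $h$ if none of that player's commitment types survives. Fix an integer $K\ge1$.

**Definition 1.** *A perturbation is $K$-escapable if, for each player and along every play, any $K$ consecutive nonterminal histories include one at which the player has an action that none of that player's surviving commitment types uses.*

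Any perturbation with at most $K$ pure commitment types per player is $K$-escapable, because each period in which the survivors disagree eliminates one of them.

**Definition 2.** *A commitment type is recognizable at date $K$ if, at every date-$K$ history at which it survives, it is the player's only surviving commitment type.*

A type with a message of its own is recognizable. Opening moves serve equally well. A type added to a $K$-escapable perturbation is recognizable if it opens by taking an unused action at the first opportunity.

### 2.3 Reciprocators

We describe reciprocators for player 1. Those for player 2 are defined symmetrically. Fix a *demand* $v\in[0,1]^2$, and let $L_i(a)=v_i-u_i(a)$ be player $i$'s *loss* from the profile $a$. Fix $\alpha>0$, and let $\beta\ge0$ satisfy

$$\beta L_1(a)+L_2(a)\ge0\quad\text{for all }a. \tag{1}$$

Player 2 can thus gain at most $\beta$ for each unit that player 1 loses.

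Given a commitment type $\theta$ of player 1, a *$\theta$-history* is a history at date $K$ or later at which $\theta$ survives. It is *calm* if player 2 has a pure continuation strategy against which $\theta$ never again randomizes and her total remaining loss is at most $K$. When she uses this strategy we say that she *complies*.

**Definition 3.** *The type $\theta$ is a $(v,\alpha,\beta)$-reciprocator with constant $K$ if:*

*(R1) From any $\theta$-history, for any strategy of player 2 and any stopping time, the expected sum of $L_1-\alpha L_2$ up to that time is at most $K$ when player 1 follows $\theta$.*

*(R2) Along every play, any $K$ consecutive $\theta$-histories include a calm one.*

*(R3) Every positive probability used by $\theta$ is at least $1/K$.*

By (R1), player 2 can inflict a loss of at most $\alpha$ for each unit she loses herself. By (R2), she is regularly offered a return to good terms. All three definitions remain satisfied when $K$ is increased.

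Our leading example is the prisoner's dilemma

$$\begin{array}{c|cc} & C & D\\ \hline C & 1,\ 1 & -d,\ 1+g\\ D & 1+g,\ -d & 0,\ 0\end{array}\tag{2}$$

with $d>0$ and $0<g<1+d$. A common affine rescaling places these payoffs in $[0,1]$.

Tit-for-tat, preceded by any deterministic opening of at most $K$ periods, is a reciprocator with $v=(1,1)$, $\alpha=1$ and $\beta=g/(1+d)$. Indeed, $L_1-L_2$ is proportional to the indicator that player 2 defects minus the indicator that player 1 defects, and this difference telescopes. Every $\theta$-history is calm, since player 2 can cooperate forever.

### 2.4 Relation to the Literature

Kreps, Milgrom, Roberts and Wilson (1982) obtain cooperation in every sequential equilibrium when one player may be tit-for-tat and there are no other commitment types. Since Fudenberg and Maskin (1986), the problem has been to find predictions that survive the presence of other types. Fudenberg and Levine (1989) solve it for a long-run player facing short-run opponents. Schmidt (1993) and Evans and Thomas (1997) treat a long-run opponent who is much less patient. Aumann and Sorin (1989) select the efficient outcome among the pure equilibria of common-interest games.

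With equal patience, reputation effects often fail (Cripps and Thomas, 1997; Chan, 2000). Cripps, Dekel and Pesendorfer (2005) and Atakan and Ekmekci (2012, 2015) give positive one-sided results for particular classes of stage games. Atakan and Ekmekci (2013) obtain a war of attrition when each player may be a Stackelberg type. These classes do not include the simultaneous-move prisoner's dilemma.

The closest paper is Abreu and Pearce (2007), which builds on Abreu and Gul (2000) and Kambe (1999). They discovered that rich two-sided perturbations select the Nash bargaining solution with threats. Their players can end an infinitely repeated game by signing an *enforceable contract*, and their commitment types are announced at the outset.[^1] We obtain the selection without contracts, with unobservable mixing, and with only one recognizable type per player. In exchange we need a finite horizon, Assumption 1, and a solution that dominates $e$. Wolitzky (2011) shows that selection with contracts fails when types can be confused with one another, and our Proposition 4 adapts his idea.

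Several tools are borrowed. Comparing the rates at which two reputations grow comes from Abreu and Gul (2000) and Abreu and Pearce (2007). Arguing near a critical posterior follows Cripps, Dekel and Pesendorfer (2005) and Atakan and Ekmekci (2012). Lemma A.2 uses a separately convex function in the manner of Aumann and Hart (1986), and the martingale variation bound of Aumann and Maschler (1995).

[^1]: As we recall it, an unpublished precursor of their paper dispensed with contracts by placing restrictions on continuation equilibria. We impose none beyond sequential equilibrium.

### 2.5 Equilibrium

Equilibrium means sequential equilibrium (Kreps and Wilson, 1982), with the moves of commitment types treated as chance moves. The game is finite, so equilibria exist. We write $U_i$ for the expected average payoff of normal player $i$.

Beliefs take a simple form. If some commitment type of a player survives, Bayes' rule applied to that player's own moves has a positive denominator, and consistency forces the resulting posterior. An exposed player is believed to be normal. Backward induction and Assumption 1 then give:

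**Lemma 1.** *If both players are exposed at $h$, their total continuation payoffs are $n(h)e$.*

## 3. A Reputation for Reciprocity

Throughout this section, $\theta$ is a $(v,\alpha,\beta)$-reciprocator of player 1 with constant $K$, recognizable at date $K$, and $v_1>e_1$. We write $\mu(h)$ for its posterior probability.

### 3.1 Conceding without a Contract

Suppose player 2 has exposed herself. Nothing obliges a normal player 1 to deliver what the reciprocator promises. Section A.2 shows that she receives it nonetheless.

**Proposition 1.** *For every $\underline\mu>0$ there is a number $\bar L$, independent of the horizon, the perturbation and the equilibrium, with the following property. At any $\theta$-history at which player 2 is exposed and $\mu(h)\ge\underline\mu$, her expected total remaining loss is at most $\bar L$.*

To see why, note that player 1 exposes himself only if he expects so much resistance that $e_1$ looks attractive. Player 2 resists only if she thinks him likely to give up. Near the highest posterior that can follow a possible exposure, he is very unlikely to give up, so she barely resists, and he has no reason to give up at all.

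### 3.2 Holding Out

We now let both players have reputations. Section A.3 proves our main bound.

**Proposition 2.** *Let $\rho>\alpha\beta$. There is a constant $C$, depending only on $\alpha,\beta,\rho$ and $K$, such that for every $\varepsilon\in(0,1)$ there is a $T_0$ with the following property. Let $T\ge T_0$, and take any $K$-escapable perturbation in which $\theta$ has probability at least $\mu>0$ and player 2 is committed with probability at most $\varepsilon$. Then in every equilibrium*

$$U_1\ \ge\ v_1-C\,\varepsilon\,\mu^{-\rho}.$$

The intuition is that of a war of attrition. If player 1 stands to lose $X$, player 2 gains at most $\beta X$ when he gives up. Inflicting a loss $\Delta X$ on him costs her at least $\Delta X/\alpha$. Since she could concede instead, she holds out only if he gives up meanwhile with probability at least $\Delta X/(\alpha\beta X)$. His reputation therefore grows at least $1/(\alpha\beta)$ times as fast, in proportional terms, as his prospective loss is used up.

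The proof must also deal with arbitrary opposing types, and with the fact that his reputation can fall when $\theta$ randomizes.

## 4. Selection

### 4.1 Bargaining with Threats

Fix a bargaining weight $r>0$. A vector $v^*\in F$ is an *$r$-threat solution* if there are $b>0$ and mixed actions $m_1,m_2$ such that, for all $a=(a_1,a_2)$,

$$b\,u_1(a)+u_2(a)\ \le\ b\,v_1^*+v_2^*, \tag{3}$$

$$b\,u_1(a_1,m_2)-r\,u_2(a_1,m_2)\ \le\ b\,v_1^*-r\,v_2^*\ \le\ b\,u_1(m_1,a_2)-r\,u_2(m_1,a_2). \tag{4}$$

Thus $v^*$ maximizes the Nash product with weights $(r,1)$ relative to the disagreement point $u(m_1,m_2)$, and neither player can gain by changing threats. For $r=1$ this is the solution of Nash (1953). Section A.4 records the following standard fact.

**Lemma 2.** *If some point of $F$ strictly dominates $e$, there is exactly one $r$-threat solution.*

### 4.2 Convergence

We can now state the selection result. The automata in it may randomize while punishing.

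**Proposition 3.** *Suppose the $r$-threat solution satisfies $v_i^*>e_i$ for $i=1,2$. For every $\eta>0$ there are finite automata $\theta_1,\theta_2$ and a number $\xi>0$ such that the following holds for every $K$, all sufficiently small $\varepsilon$, and all $T\ge T_0(\varepsilon,K)$. Take any $K$-escapable perturbation in which:*

*[3.1] Players 1 and 2 are committed with probabilities at most $\varepsilon$ and $\varepsilon^r$, respectively.*

*[3.2] Each player $i$ has a type, recognizable at date $K$, that follows $\theta_i$ after a deterministic opening of at most $K$ periods. These types have probabilities at least $\varepsilon^{1+\xi}$ and $\varepsilon^{r(1+\xi)}$, respectively.*

*Then every equilibrium satisfies $|U_i-v_i^*|\le\eta$ for $i=1,2$.*

The proof is in Section A.5. The automaton $\theta_i$ demands slightly less than $v_i^*$ and punishes with the threat $m_i$. This modesty pushes player 1's exponent below $r$ and player 2's below $1/r$, so that both of the error terms given by Proposition 2 vanish.

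If the relative probabilities of all commitment types are held fixed as they become rare, then $r=1$ and the limit is Nash's solution. More generally, $r$ is the ratio of the logarithms of the two commitment probabilities.

The condition $v_i^*>e_i$ is automatic in two familiar classes of games, as long as $e$ is strictly dominated.

- In symmetric games with $r=1$, uniqueness makes $v^*$ the symmetric efficient payoff.
- Suppose that at some stage-game equilibrium no unilateral deviation harms the opponent, as in the prisoner's dilemma, linear public-good games and binary trust games. The equilibrium actions are then optimal threats for all $b$ and $r$, and $v^*$ is the weighted Nash bargaining solution with disagreement point $e$.

### 4.3 The Robustness of Cooperation

In the prisoner's dilemma, tit-for-tat itself suffices. Section A.6 proves:

**Corollary 1.** *Consider the game (2), and fix $K$ and $\rho>g/(1+d)$. There is a constant $C$ such that the following holds for every $\varepsilon\in(0,1)$ and all sufficiently large $T$. Take any $K$-escapable perturbation in which each player is committed with probability at most $\varepsilon$ and has a tit-for-tat type, recognizable at date $K$, with probability at least $\mu$. In every equilibrium, the expected fraction of periods in which two normal players do not play $(C,C)$ is at most $C\varepsilon\mu^{-\rho}$.*

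*The statement is false for every $\rho<g/(1+d)$.*

Because $g/(1+d)<1$, tit-for-tat can be a vanishing share of the commitment types and still determine the outcome. The remaining types may include trigger strategies of the kind that, on their own, support low payoffs.

### 4.4 The Need for Recognition

The reciprocator must be distinguishable from the other commitment types. Section A.7 proves:

**Proposition 4.** *In the game (2) there are $x_0<1$ and $C$ such that the following holds for every $x\in(x_0,1)$, all sufficiently small $\varepsilon$ and all sufficiently large $T$. There is a perturbation with three pure commitment types per player, each of probability $\varepsilon/3$ and one of them tit-for-tat, that has an equilibrium with $|U_i-x|\le C\varepsilon$ for $i=1,2$.*

Here tit-for-tat can be mistaken for a soft type that surrenders after a long spell of defection. Anyone who adopts its posture invites that spell.

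## 5. Discussion

Backward induction is the reason cooperation is hard to explain in finitely repeated games. It is also the reason reputation gives a sharp prediction in them. With an infinite horizon, two exposed players can continue in many ways, and these continuations can be used to punish a player for accommodating a commitment type. This is the source of the negative result of Cripps and Thomas (1997). Under Assumption 1 there is only one continuation payoff, and the last player with a reputation does better by avoiding it.

The types that support inefficient outcomes are still present in our model. They lose their influence because a player can always adopt the reciprocator's posture instead, and a moderate demand backed by an optimal threat wins the resulting contest.

The results have limits. We take the horizon to be long before commitment becomes rare, and we give no rate for $T_0$. Escapability excludes types that forever use every action. We do not cover infinite horizons, or games with several equilibrium payoffs, where exposed players may have many continuations (Benoît and Krishna, 1985). Finally, if $v_i^*>e_i$ for only one player, our argument bounds that player's payoff from below but does not determine the outcome.

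## Appendix

### A.1 Preliminaries

In Sections A.1–A.3 we maintain the hypotheses of Section 3. Fix $\rho>\alpha\beta$, put $s=1/\rho$, and fix an equilibrium. Write $x_+=\max\{x,0\}$.

Let $\nu(h)$ be the posterior probability that player 2 is committed. At a $\theta$-history, let $p(h)<1$ be the probability, under player 2's belief, that player 1 takes an action outside the support of $\theta(h)$. By recognizability, such an action exposes him. By Bayes' rule and (R3), an action inside the support leaves a posterior of at least $\mu(h)/K$.

**Adjusted losses.** We first turn (R1) into an inequality that holds in each period. At a $\theta$-history $h$, let $B(h)$ be the supremum of the expected sums in (R1). Then $0\le B\le K$, and $B=0$ at terminal histories. Set $B=0$ where $\theta$ does not survive. From date $K$ on, define

$$\ell_1(h,a)=L_1(a)+\frac{B(h,a)-B(h)}{1+\alpha\beta},\qquad \ell_2(h,a)=L_2(a)-\beta\,\frac{B(h,a)-B(h)}{1+\alpha\beta}.$$

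By (1) and the dynamic programming inequality for $B$,

$$\beta\ell_1(h,a)+\ell_2(h,a)\ge0,\qquad \sum_{a_1}\theta(a_1\mid h)\,\big[\ell_1(h,a_1,a_2)-\alpha\ell_2(h,a_1,a_2)\big]\le0, \tag{A.1}$$

where the second inequality holds at every $\theta$-history and for every $a_2$.

Let $M=1+(1+\beta)K$, so that $|\ell_i|\le M$. The total adjusted loss from $h$ onward differs from the total loss by an amount that depends only on $h$ and is at most $M$ in absolute value. The adjustment therefore leaves incentives unchanged. Let $X(h)$ and $Y(h)$ be the expected total adjusted losses of normal players 1 and 2 from $h$ onward.

**An index.** Fix a $\theta$-history $h_0$ with $N=n(h_0)\ge1$, and numbers $\mu_0\in[0,1)$ and $\gamma\in(0,1]$. Put

$$\varphi(\mu)=(\mu-\mu_0)_+,\qquad \psi(\mu)=(1-\mu)\beta+\frac1\alpha,\qquad Q(\mu)=\frac{\varphi(\mu)}{\psi(\mu)}.$$

The function $Q$ is continuous and nondecreasing, with $Q(\mu)\le\alpha\mu$. For $h_0$ and the histories that follow it, define

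$$\omega(h)=(\nu(h)+\gamma)N,\qquad z(h)=\frac{X(h)_+}{\omega(h)}\le\frac M\gamma,\qquad I(h)=Q(\mu(h))\,z(h)^s.$$

Let $\lambda$ be the maximum of $I$ over these histories.

**Lemma A.1.** *Every nonterminal $\theta$-history $h$ weakly following $h_0$ has an immediate successor $h'$ that is a $\theta$-history and satisfies*

$$\mu(h')\ge\frac{\mu(h)}{1-p(h)},\qquad z(h')\ge z(h)-\frac{M}{\gamma N}.$$

*Proof.* Conditional on an action in the support of $\theta(h)$, the expected posterior is $\mu(h)/(1-p(h))$. Choose $a_1$ in the support with at least this posterior.

Normal player 1 can play $a_1$. Hence $X(h)\le M+\mathbb E[\omega(h')z(h')]$, where the expectation is over player 2's action. Since $\mathbb E\,\omega(h')=\omega(h)$, some action of player 2 gives $z(h')\ge(X(h)-M)/\omega(h)$. Since also $z(h')\ge0$, the claim follows. ∎

We call a sequence of such successors an *ascent*. With $\gamma$ fixed, an ascent of bounded length lowers $I$ by at most $o(1)$ as $N\to\infty$. This is because $Q$ is bounded and nondecreasing and $z^s$ is uniformly continuous on $[0,M/\gamma]$.

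**Lemma A.2.** *There are $c\in(0,1)$ and $C_0>0$, depending only on $\alpha,\beta,\rho$ and $K$, such that if $\lambda>0$ and $I(h)\ge(1-c)\lambda$, then*

$$X(h)\le C_0\Big[Y(h)_++\nu(h)N+\frac{\gamma^{-s}\sqrt N}{\lambda}\Big].$$

*Proof.* Let $f(x,\omega)=x_+^{1+s}\omega^{-s}$. This function is convex and continuously differentiable on $\mathbb R\times(0,\infty)$, with $f_x=(1+s)(x_+/\omega)^s\ge0$. Define

$$H(h)=\varphi(\mu(h))\,f(X(h),\omega(h))=I(h)\,\psi(\mu(h))\,X(h)_+.$$

We bound the expected one-period decline of $H$ and then sum.

**Step 1: Player 1's incentives.** Consider a nonterminal $\theta$-history. Suppress it in the notation, and let primes denote values one period later. Let $\sigma$ be the mixed action of normal player 1, and let $\pi=\mu\theta+(1-\mu)\sigma$. An action $a$ with $\pi(a)>0$ leads to the posterior $\mu_a=\mu\theta(a)/\pi(a)$. Thus

$$\delta:=\sum_a\pi(a)\,|\mu_a-\mu|=\mu\,\|\theta-\pi\|_1.$$

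Let $\bar\ell_i(a)$ be player $i$'s expected adjusted loss in the current period when player 1 plays $a$, averaging over player 2's type and action. Extend $\bar\ell_i$ linearly.

Sequential rationality gives $\mathbb E[X'\mid a]\ge X-\bar\ell_1(a)$ for every $a$, and Bayes' rule gives $\mathbb E[\omega'\mid a]=\omega$. By convexity,

$$\mathbb E[f(X',\omega')\mid a]\ge f(X,\omega)-(1+s)z^s\,\bar\ell_1(a).$$

Multiply by $\pi(a)\varphi(\mu_a)$ and sum over $a$. Since $\varphi$ is convex, $\sum_a\pi(a)\varphi(\mu_a)\ge\varphi(\mu)$. Since $\varphi$ is 1-Lipschitz and $\varphi(\mu)\le\mu$,

$$\sum_a\pi(a)\varphi(\mu_a)\bar\ell_1(a)\le\varphi(\mu)\bar\ell_1(\pi)+M\delta\le\varphi(\mu)\bar\ell_1(\theta)+2M\delta.$$

We obtain

$$H-\mathbb EH'\le(1+s)z^s\big[\varphi(\mu)\bar\ell_1(\theta)+2M\delta\big]. \tag{A.2}$$

**Step 2: Reciprocity.** Define

$$R=(1-\mu)\beta\bar\ell_1(\sigma)+\bar\ell_2(\pi)=(1-\mu)\big[\beta\bar\ell_1(\sigma)+\bar\ell_2(\sigma)\big]+\mu\bar\ell_2(\theta).$$

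The two inequalities in (A.1) imply $(1+\alpha\beta)\bar\ell_2(\theta)\ge0$, and so $R\ge0$. Using (A.1) again, together with $\theta-\pi=(1-\mu)(\theta-\sigma)$,

$$\psi(\mu)\bar\ell_1(\theta)\le(1-\mu)\beta\bar\ell_1(\theta)+\bar\ell_2(\theta)\le R+(1+\beta)M\|\theta-\pi\|_1.$$

Multiply by $I$, which is at most $\lambda$ and also at most $\alpha\mu z^s$. This gives

$$z^s\varphi(\mu)\bar\ell_1(\theta)\le\lambda R+\alpha(1+\beta)Mz^s\delta.$$

Substituting in (A.2) and using $z\le M/\gamma$,

$$H-\mathbb EH'\le(1+s)\lambda R+C_1\gamma^{-s}\delta, \tag{A.3}$$

where $C_1=(1+s)(2+\alpha(1+\beta))M^{1+s}$. This inequality also holds once player 1 is exposed, since then $H=H'=\delta=0$ and $R\ge0$.

**Step 3: Summation.** Sum (A.3) from $h$ to the end of the game, taking expectations with both types drawn from the posteriors at $h$. At the end, $H=0$.

The posterior $\mu$ is a martingale in $[0,1]$, so its squared increments have expected sum at most one. By the Cauchy–Schwarz inequality, the expected sum of the terms $\delta$ is at most $\sqrt N$.

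The term $R$ is the conditional expectation of $\mathbf 1\{\text{player 1 is normal}\}\,\beta\ell_1+\ell_2$. Its expected sum is therefore $(1-\mu(h))\beta X(h)$ plus player 2's total adjusted loss averaged over her types. The latter is at most $Y(h)_++M\nu(h)N$. Hence

$$H(h)\le(1+s)\lambda\big[(1-\mu(h))\beta X(h)+Y(h)_++M\nu(h)N\big]+C_1\gamma^{-s}\sqrt N.$$

If $I(h)\ge(1-c)\lambda>0$, then $X(h)>0$ and $H(h)\ge(1-c)\lambda\psi(\mu(h))X(h)$. Moreover,

$$(1-c)\psi(\mu)-(1+s)(1-\mu)\beta\ \ge\ \frac1\alpha-s\beta-c\Big(\beta+\frac1\alpha\Big).$$

Because $\rho>\alpha\beta$, the right side is positive for small $c$. Fix such a $c$, divide by $\lambda$ and rearrange. ∎

### A.2 Proof of Proposition 1

Call a $\theta$-history *one-sided* if player 2 is exposed at it. Let $\bar\mu(k)$ be the supremum of $\mu(h)/(1-p(h))$ over one-sided histories with $p(h)>0$ and $n(h)\ge k$. The supremum ranges over all horizons, perturbations, reciprocators and equilibria with the given $v,\alpha,\beta,K$, and is zero if there is no such history.

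The sequence $\bar\mu(k)$ decreases to a limit $\mu^*\in[0,1]$. Steps 1 and 2 show that $\mu^*=0$. Suppose instead that $\mu^*>0$.

**Step 1: Player 2's loss at calm histories.** Let $h$ be calm and one-sided, with $n(h)\le N$, and let player 2 comply. Then $\theta$ does not randomize. Each period that passes without exposure therefore multiplies the posterior by $1/(1-p)$.

In periods that begin with at least $k$ periods left, any strict increase of the posterior ends at or below $\bar\mu(k)$. The probability of exposure in these periods is thus at most $(1-\mu(h)/\bar\mu(k))_+$. Player 2's expected total loss is consequently at most

$$K+k+N\big(1-\mu(h)/\bar\mu(k)\big)_+.$$

Taking $k=\lceil\sqrt N\rceil$ gives, uniformly over such histories,

$$Y(h)\le N\big(1-\mu(h)/\mu^*\big)_++o(N). \tag{A.4}$$

**Step 2: A contradiction.** Let $\Delta=v_1-e_1>0$, and choose $q\in(0,1)$ with $C_0q<\Delta$. Take a sequence of games, equilibria and one-sided histories $h_0$ with

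$$p(h_0)>0,\qquad N=n(h_0)\to\infty,\qquad \frac{\mu(h_0)}{1-p(h_0)}\to\mu^*.$$

Form the index with $\mu_0=(1-q)\mu^*$ and $\gamma=1$. Then $\omega=N$ throughout, and $Q(\mu^*)>0$.

Exposure is optimal for normal player 1 at $h_0$, so Lemma 1 gives $z(h_0)\ge\Delta-o(1)$. By Lemma A.1,

$$\lambda\ge Q(\mu^*)\Delta^s-o(1). \tag{A.5}$$

At a maximizer of $I$, the value of $z$ is therefore bounded away from zero. Since $|X|\le Mn$, the number of periods left there tends to infinity. By (R2), an ascent of fewer than $K$ steps leads from the maximizer to a calm history $h$, and $I(h)\ge\lambda-o(1)$.

For large $N$, Lemma A.2 applies at $h$. With (A.4), it gives

$$z(h)\le C_0\big(1-\mu(h)/\mu^*\big)_++o(1).$$

The product $Q(\mu)(1-\mu/\mu^*)_+^s$ vanishes unless $(1-q)\mu^*<\mu<\mu^*$. Therefore

$$\lambda\le I(h)+o(1)\le Q(\mu^*)(C_0q)^s+o(1),$$

which contradicts (A.5). Hence $\mu^*=0$.

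**Step 3: The bound.** Choose $k$ with $\bar\mu(k)<\underline\mu K^{-K}$. Then $p=0$ at every one-sided history with posterior at least $\underline\mu K^{-K}$ and at least $k$ periods left.

Starting from the history in the statement, let player 2 play arbitrarily until the first calm history and then comply. The first phase lasts fewer than $K$ periods, in each of which the posterior falls by a factor of at most $K$ unless player 1 is exposed. In the second phase it does not fall unless he is exposed. He is thus not exposed while $k$ or more periods remain, and her loss is at most $\bar L=2K+k$. ∎

### A.3 Proof of Proposition 2

Fix $\varepsilon$. Let $h_0$ be any $\theta$-history at date $K$, so that $N=T-K$. Form the index with $\mu_0=0$ and $\gamma=\varepsilon$. All estimates below are uniform over perturbations, equilibria and $h_0$. Steps 1 and 2 show that for large $T$,

$$\lambda\le\bar\lambda:=1+\alpha C_0^s. \tag{A.6}$$

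For this purpose we may assume $\lambda\ge1$.

**Step 1: Finding an occasion to concede.** At a maximizer of $I$ we have $\alpha\mu(h)z(h)^s\ge1$. The posterior there is thus at least $\mu_1:=(\varepsilon/M)^s/\alpha$, and $z\ge\alpha^{-\rho}$. The second inequality implies that at least $\alpha^{-\rho}\varepsilon N/M$ periods remain.

Follow an ascent from this maximizer. The posterior never falls, and it is multiplied by at least $\exp(\varepsilon)$ at each history with $p>\varepsilon$. There are therefore at most $\varepsilon^{-1}\ln(1/\mu_1)$ such histories.

By $K$-escapability, within a number of steps that is bounded independently of $T$, the ascent reaches a history $h$ at which $p(h)\le\varepsilon$ and player 2 has an action that no surviving commitment type uses. At this history $\mu(h)\ge\mu_1$ and $I(h)\ge\lambda-o(1)$.

**Step 2: Bounding the index.** Suppose player 2 takes that action at $h$. With probability at least $1-\varepsilon$, the result is a one-sided history with posterior at least $\mu_1/K$. Otherwise her total loss is at most $N$. Proposition 1 thus gives $Y(h)\le\varepsilon N+O(1)$.

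For large $T$, Lemma A.2 applies at $h$ and gives

$$X(h)\le C_0(\varepsilon+\nu(h))N+o(N).$$

Hence $z(h)\le C_0+o(1)$, and $\lambda\le I(h)+o(1)\le\alpha C_0^s+o(1)$. This proves (A.6).

**Step 3: Bounding the payoff.** By (R3) and Bayes' rule, $\mu(h_0)\ge\mu K^{-K-1}$. Since $I(h_0)\le\bar\lambda$ and $\psi\le\beta+1/\alpha$,

$$X(h_0)\le C_2\,\mu^{-\rho}(\nu(h_0)+\varepsilon)\,T,\qquad C_2=\big[\bar\lambda(\beta+1/\alpha)K^{K+1}\big]^\rho.$$

Normal player 1 can imitate $\theta$ through date $K$ and then follow his equilibrium strategy. When he does so, the expectation of $\nu(h_0)$ is the prior probability that player 2 is committed, which is at most $\varepsilon$. Therefore

$$v_1-U_1\le2C_2\,\varepsilon\mu^{-\rho}+\frac{K+M}{T}.$$

For large $T$ the last term is at most $\varepsilon$, and we can take $C=2C_2+1$. ∎

### A.4 Proof of Lemma 2

**Step 1: Existence.** Let $V(b)$ be the value of the zero-sum game in which player 1 receives $bu_1-ru_2$. Let $Z(b)$ be the set of numbers $by_1-ry_2-V(b)$ as $y$ ranges over the maximizers of $by_1+y_2$ on $F$. The correspondence $Z$ is upper hemicontinuous, and its values are nonempty compact intervals.

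Each player's minmax value is at most $e_i$, which is less than $\max u_i$. It follows that $Z(b)$ is negative for small $b$ and positive for large $b$. Hence $0\in Z(b)$ for some $b>0$. The corresponding $y$, together with optimal strategies of the zero-sum game, satisfies (3) and (4).

**Step 2: Uniqueness.** Let $v$ and $v'$ be distinct solutions, associated with $(b,m_1,m_2)$ and $(b',m_1',m_2')$. Both are efficient, so we may assume $v_1'>v_1$. Applying (3) to each gives

$$0<b(v_1'-v_1)\le v_2-v_2'\le b'(v_1'-v_1).$$

Let $y=u(m_1',m_2)$. By (4) and (3), $b(v_1-y_1)\ge r(v_2-y_2)\ge-rb(v_1-y_1)$, so $v_1\ge y_1$. Then

$$b'(v_1'-y_1)>b(v_1-y_1)\ge r(v_2-y_2)>r(v_2'-y_2),$$

which contradicts (4) for $m_1'$. ∎

### A.5 Proof of Proposition 3

Fix $\eta'>0$ with $\eta'<\min_i(v_i^*-e_i)$.

**Step 1: A modest demand.** We find a demand $v$ with $v_1\ge v_1^*-\eta'$, numbers $\alpha>0$ and $\beta\ge0$ satisfying (1) and $\alpha\beta<r$, and a finite cycle of action profiles, such that

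$$\sum_{\text{cycle}}L_2=0,\qquad\sum_{\text{cycle}}L_1\le0,\qquad L_1(m_1,a_2)<\alpha L_2(m_1,a_2)\ \text{ for all }a_2. \tag{A.7}$$

Note first that by (4),

$$v_1^*-u_1(m_1,a_2)\le\frac rb\,\big(v_2^*-u_2(m_1,a_2)\big)\quad\text{for all }a_2. \tag{A.8}$$

Suppose $v_2^*<\max u_2$. Then $v^*$ lies on an edge of the Pareto frontier that contains points better for player 2. Let $-\beta$ be its slope. By (3), $0<\beta\le b$. Choose $v$ on this edge with $v_1^*-\eta'\le v_1<v_1^*$, so that $v$ is a rational convex combination of the endpoints. Then (1) holds, and $v$ is the average payoff of a finite cycle. Since $v_1<v_1^*$ and $v_2>v_2^*$, (A.8) gives $L_1(m_1,a_2)<(r/b)L_2(m_1,a_2)$. These finitely many inequalities persist when $r/b$ is replaced by a slightly smaller $\alpha$, and then $\alpha\beta<r$.

Suppose instead that $v_2^*=\max u_2$. Then $v^*$, being efficient, is a vertex of $F$ and so is the payoff of a pure profile. Let the cycle consist of that profile, and take $v=(v_1^*-\eta',v_2^*)$, $\beta=0$ and $\alpha=r/b$. Now (1) is immediate, and (A.7) follows from (A.8).

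**Step 2: The automaton.** Let $k$ be the length of the cycle. Let $\kappa>0$ be the minimum over $a_2$ of $\alpha L_2(m_1,a_2)-L_1(m_1,a_2)$, and choose an integer $P\ge(1+\alpha)k/\kappa$. The automaton $\theta_1$ repeatedly plays its part of the cycle. If player 2 departs from her part, it plays $m_1$ for $P$ periods, whatever she does, and then restarts the cycle.

To verify (R1), we may by optional stopping replace each period's loss by its mean over the automaton's current draw. Play divides into episodes, each being either a completed cycle or a broken cycle followed by its punishment. By (A.7) and the choice of $P$, each episode contributes at most zero to the sum of $L_1-\alpha L_2$. Any stretch of play consists of whole episodes and at most two partial ones. The sum is therefore at most $2(1+\alpha)(k+P)$.

Outside a punishment, player 2 can follow the cycle to the end. The automaton then never randomizes, and her total loss is at most $2k$. Punishments last $P$ periods, so (R2) holds for large $K$, as does (R3). After enlarging $K$ if necessary, player 1's type in [3.2] is thus a $(v,\alpha,\beta)$-reciprocator with $v_1>e_1$.

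**Step 3: Payoffs.** Choose $\rho_1\in(\alpha\beta,r)$. Exchanging the players replaces $(r,b)$ by $(1/r,1/b)$ in (3) and (4). The same construction therefore gives an automaton $\theta_2$ and an exponent $\rho_2<1/r$.

Choose $\xi>0$ with $\rho_1(1+\xi)<r$ and $r\rho_2(1+\xi)<1$. For large $T$, Proposition 2 gives

$$U_1\ge v_1^*-\eta'-C\varepsilon^{\,r-\rho_1(1+\xi)},\qquad U_2\ge v_2^*-\eta'-C\varepsilon^{\,1-r\rho_2(1+\xi)}.$$

For small $\varepsilon$ we thus have $U_i\ge v_i^*-2\eta'$.

The expected average payoff when both players are normal lies in $F$. Its coordinates differ from $U_1$ and $U_2$ by at most $\varepsilon^r$ and $\varepsilon$, respectively. By (3),

$$b(U_1-v_1^*)+(U_2-v_2^*)\le b\varepsilon^r+\varepsilon.$$

Together with the lower bounds, this gives $|U_i-v_i^*|\le\eta$ when $\eta'$ and then $\varepsilon$ are sufficiently small. ∎

### A.6 Proof of Corollary 1

Apply Proposition 2 to both tit-for-tat types. Conditional on both players being normal, the sum of their expected average payoffs is then at least $2-C'\varepsilon\mu^{-\rho}$ for some constant $C'$. The profile $(C,C)$ has payoff sum 2, and every other profile has sum at most $\max\{0,1+g-d\}<2$. This gives the bound.

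For the last claim, let $b=g/(1+d)$ and $\rho<b$, and choose $r>0$ with $\rho<r<b$. Conditions (3) and (4) hold with $m_1=m_2=D$ and

$$v^*=\frac{1+b}{1+r}\,\Big(\frac rb,\ 1\Big).$$

Both coordinates are positive, and $v_1^*<1$.

Give each player two commitment types with distinct messages: tit-for-tat, and the automaton of Proposition 3 for some $\eta<1-v_1^*$. Let each of player 1's types have probability $\varepsilon/2$, and each of player 2's probability $\varepsilon^r/2$. This perturbation is $K$-escapable for a fixed $K$.

If the corollary held with exponent $\rho$ for this $K$, the fraction of periods without mutual cooperation would be $O(\varepsilon^{r-\rho})$. Then $U_1$ would approach 1, whereas Proposition 3 gives $U_1\le v_1^*+\eta<1$. ∎

### A.7 Proof of Proposition 4

Choose $\tau\in(0,1)$ with $(1-\tau)(1+g/2)>1$, and put $x_0=1-\tau$. There are two messages, 0 and 1. Each player has the following commitment types.

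- *Tit-for-tat* sends message 0.
- The *soft* type sends message 0 and plays tit-for-tat, with one exception. If the opponent defects in each of the first $\lceil\tau T\rceil$ periods, it cooperates in all later periods.
- The *trigger* type sends message 1. It follows the path consisting of $(D,D)$ until the last $\lfloor xT\rfloor$ periods and $(C,C)$ thereafter. It defects forever if the opponent sent message 0 or if play has left the path.

Let the normal types send message 1. After each pair of messages, fix a sequentially rational continuation for the beliefs described in Section 2.5. Where a normal type has posterior zero, such a continuation is obtained as a limit of equilibria in which this posterior is positive, since those beliefs are continuous in priors and strategies.

We show that message 1 is optimal. We use the fact that if all surviving commitment types will always defect, then by backward induction so will the normal types.

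**Step 1: Sending message 1.** Suppose both players sent message 1 and play is on the path with $n$ periods left. Leaving the path yields at most $1+g$ in total. Imitating the trigger type yields at least $(\varepsilon/3)\min\{n,\lfloor xT\rfloor\}-d$. For large $T$, no one therefore leaves the path before the last $O(1/\varepsilon)$ periods.

The opponent sends message 1 with probability at least $1-\varepsilon$. For large $T$, the average payoff from message 1 is thus within $C\varepsilon$ of $x$, where $C=2(1+g+d)$.

**Step 2: Sending message 0.** Suppose normal player 1 sends message 0. Normal player 2 then regards tit-for-tat and the soft type as equally likely, and gives the normal type probability zero.

Over any stretch of $n$ periods in which one player follows tit-for-tat, the two payoffs differ by $O(1)$ and sum to at most $2n$. Each is therefore at most $n+O(1)$. If player 2 cooperates during the first $\lceil\tau T\rceil$ periods, she thus expects at most $T+O(1)$. If she defects until she learns the type and then responds optimally, she expects at least $(1-\tau)(1+g/2)T-O(1)$. For large $T$ she therefore defects throughout the first $\lceil\tau T\rceil$ periods, as long as player 1 is not exposed. So does her trigger type.

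Player 1 earns at most zero in those periods. Afterward he earns at most $(1-\tau)T+O(1)$ while he imitates either type. Once he is exposed, mutual defection follows. Allowing for the probability that player 2 sent message 0, his average payoff is at most

$$x_0+(1+g)\varepsilon+O(1/T).$$

This is less than $x-C\varepsilon$ for small $\varepsilon$ and large $T$. The same argument applies to player 2. ∎
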